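\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hh}{\mathfrak h}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\medskip\noindent{\it Proof. }}

\begin{document}

\title{Integrable dynamics of a discrete curve in $S^N$\\
and the number of spheres which select it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Doliwa and Santini derived the Ablowitz-Ladik hierarchy from non-stretching motions of an equilateral discrete curve in $S^2$ and $S^3$ whose dynamics is independent of the radius. We prove the converse, in every dimension $N$, with no ansatz and for arbitrary edge lengths: i) a nonzero local motion of this kind exists only if all edges are equal; ii) it then belongs to the Ablowitz-Ladik hierarchy ($N=2,3$) or to the vector modified Volterra hierarchy ($N>3$). For equal edges, finitely many radii already force this conclusion. If the velocity of a point depends on $m$ neighbours on each side, the number of radii needed exceeds $2(N-1)m/(N(N+1))$ by less than five, and it is exactly three when $5\le m\le N-4$.
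\end{abstract}

\section{Integrable discrete dynamics and the radius of the sphere}

Many soliton equations govern the curvatures of a moving curve, and many integrable lattices govern the angles of a moving polygon. Doliwa and Santini \cite{DS1,DS2} traced this fact to three requirements. For a discrete curve, that is a sequence of points, they are the following.

\medskip
\noindent{\it Property 1.} The points lie on a sphere $S^N(R)$, $N\ge2$.

\medskip
\noindent{\it Property 2.} The lengths $\Delta_k$ of the edges are constants of the motion.

\medskip
\noindent{\it Property 3.} The shape of the curve evolves by the same law for different $R$.

\medskip
\noindent In \cite{DS2} they took $N=2,3$ and $\Delta_k=\Delta$. An expansion of the velocity in powers of $\cos(\Delta/R)$ then produced the Ablowitz-Ladik (AL) hierarchy \cite{AL}. The sequel \cite{DS3} gives the Frenet equations for all $N$, but the dynamics again for $N\le3$.

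Later work has developed particular flows of space polygons and their time discretizations \cite{IKMO,HIKMO}, and a moving frame calculus for invariant evolutions of polygons \cite{MMW}. On the algebraic side, the vector modified Volterra lattice is known to be integrable and to have higher symmetries \cite{TUW,AP}. Nearest neighbour lattices have been classified under the hypothesis that they pass the integrability tests of the symmetry approach \cite{Ya,Ad}. As far as we know, it has not been shown that {\it Properties 1-3} {\bf force} integrability, even for $N=2$.

This paper shows that they do for local motions, and determines how much of {\it Property 3} is needed. A motion has {\it range} $m$ if the velocity of each point is a smooth, rotation-equivariant function of that point and of its $m$ neighbours on each side. This function may depend in any way on the index of the point and on $R$. In Section \ref{sec:hier} we construct, for equal edges, motions $X_j$ of range $j=1,2,\dots$, and for $N=3$ further motions $X_j^*$. We call their linear combinations with constant coefficients {\it the hierarchy}.

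\st{Theorem 1} {\it Let $N\ge2$ and let the lengths $\Delta_k$ be arbitrary. A nonzero motion of range $m$ has Properties 1-3 for an infinite set of radii if and only if all $\Delta_k$ are equal and it is a combination of $X_1,\dots,X_m$ (and of $X_1^*,\dots,X_m^*$ if $N=3$). The motions of the hierarchy commute.}

\st{Theorem 2} {\it Let all $\Delta_k$ be equal, fix any $n\geq1$ distinct radii, and put}
\[
\rho_N=\frac{N(N+1)}{2(N-1)}\;.
\]
{\it i) If $n\ge m/\rho_N+4$, every motion of range $m$ with Properties 1-3 for these radii belongs to the hierarchy.

\noindent ii) The same is true if $n\ge3$ and $N\ge m+4$.

\noindent iii) If $n\le m/\rho_N$, or if $n=2$ and $m\ge5$, there is a shift-invariant motion of range $m$ with Properties 1-3 for these radii which does not belong to the hierarchy.}

\medskip
\noindent The radius plays the role of the spectral parameter. Theorem 2 therefore says that a Lax pair at finitely many spectral values extends to all values, and it gives the necessary number of values up to an error which is bounded uniformly in $m$ and $N$.

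The lattices which appear are the known ones; what is new is that there are no others. We do not treat discrete time, nor the nonlocal dynamics of sine-Gordon type found in \cite{DS2}.

\section{The motion of a discrete curve in $S^N(R)$}

\subsection{The discrete curve in $S^N(R)$}

Let $e_0,\dots,e_N$ be the standard basis of $\R^{N+1}$. Vectors of $\R^{N-1}={\rm span}(e_2,\dots,e_N)$ are called {\it normal}. We write
\[
(a\wedge b)x=\la b,x\ra a-\la a,x\ra b\;,\qquad \Omega=e_0\wedge e_1\;,\qquad F\cdot V=FVF^{-1}\;.
\]
Let $\g=so(N+1)$, let $\kk=so(N)$ be the annihilator of $e_0$, and let $\hh=so(N-1)$ be the annihilator of $e_0,e_1$. For $N=3$, $J\in\hh$ is defined by $Je_2=e_3$.

The $k$th edge of the curve $(r_k)_{k\in\mathbb Z}$ is the geodesic from $r_k$ to $r_{k+1}$. We put $\lambda=1/R$ and $\theta_k=\lambda\Delta_k$, and we assume that $0<\theta_k<\pi$ and that no edge turns straight back along the preceding one. A frame at $r_k$ is a matrix $F_k\in SO(N+1)$ such that $F_ke_0=r_k/R$ and $F_ke_1$ points along the $k$th edge. The Frenet equations are
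\begin{equation}\label{fre}
F_k=G_kg_k\;,\qquad G_k=F_{k-1}D_{k-1}\;,\qquad D_k=\exp(-\theta_k\Omega)\;,\qquad g_k\in SO(N)\;.
\end{equation}
Each $F_k$ may be multiplied on the right by an element of $SO(N-1)$. We use this freedom to make the frames {\it parallel}: $g_k=g(q_k)$ is the rotation of the plane $(e_1,q_k)$ which takes $e_1-q_k$ to $e_1+q_k$, with $q_k$ normal. Its angle is $\vf_k=2\arctan|q_k|$.

The sequence $q$, defined up to a common rotation, is the {\it shape}. Every shape occurs on every sphere. For $N=2,3$, (\ref{fre}) is the vector form of the AL spectral problem \cite{DS2}.

Since $g(q)$ is the product of the reflections along $e_1+q$ and $e_1$, we have
\begin{equation}\label{dg}
\delta g\,g^{-1}=\delta q\wedge(e_1+ge_1)\;,\qquad
g\cdot\beta-\beta=-\beta q\wedge(e_1+ge_1)\quad(\beta\in\hh)\;.
\end{equation}

\subsection{The kinematics}

For a motion of range $m$ with velocities $v_k$, the vector $F_k^{-1}v_k$ is a smooth $SO(N-1)$-equivariant function of $q_{k-m+1},\dots,q_{k+m-1}$. {\it Property 2} means that each edge moves rigidly:
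\[
v_k=RF_kV_ke_0\;,\qquad v_{k+1}=RF_kV_kD_ke_0\;,
\]
where $V_k\in\g$ is unique modulo $\hh$. Hence
\begin{equation}\label{zc}
a_k:=g_k\cdot V_k-D_{k-1}^{-1}\cdot V_{k-1}\in\kk\;.
\end{equation}
If the frames move by $F_{k,t}=F_kV_k$, then $g_{k,t}=a_kg_k$. Adding $h_k\in\hh$ to $V_k$ adds $g_k\cdot h_k-h_{k-1}$ to $a_k$. Starting from any $h_0$, the $h_k$ can be chosen recursively so that $a_k$ has the first form in (\ref{dg}). This gives $q_{k,t}$, and the freedom in $h_0$ is a common rotation of the $q_k$.

We can now make {\it Property 3} precise. Let $\Lambda$ be a set of values of $\lambda$, with one motion of range $m$ for each. The family is {\it admissible} if, for every $q$, the rates $q_{k,t}$ on any two spheres differ by a term $\beta q_k$, with $\beta\in\hh$ independent of $k$. Equivalently, the two sequences $a_k$ differ by $g_k\cdot h_k-h_{k-1}$ for some $h_k\in\hh$. This is the meaning of {\it Properties 1-3} in Theorems 1 and 2.

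\st{Lemma 1} {\it For an admissible family, $V_k$ can be chosen as a smooth equivariant function of $q_{k-m+1},\dots,q_{k+m}$, in such a way that $a_k$ does not depend on $\lambda$.}

\pf Start from the $V_k$ with no component in $\hh$, which depend on the stated variables. Let $b_k$ be the difference between the $a_k$ of a reference sphere and of another sphere. It depends on $q_{k-m},\dots,q_{k+m}$, and $b_k=g_k\cdot h_k-h_{k-1}$.

If $g_j\cdot h_j=h_{j-1}$ along a block of sites whose $q_j$ span $\R^{N-1}$, then (\ref{dg}) gives $h_jq_j=0$ and $h_j=h_{j-1}$, so $h_j=0$. Call $q$ {\it rich} if such blocks occur arbitrarily far on both sides. For rich $q$, the equations with index $j>k$ determine $h_k$, and they involve only the $q_i$ with $i\ge k-m+1$. The equations with $j\le k$ also determine $h_k$, and they involve only the $q_i$ with $i\le k+m$. Splicing two rich sequences, we see that $h_k$ is a function of $q_{k-m+1},\dots,q_{k+m}$ alone.

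Every finite block extends to a rich sequence, so this function is defined, and solves the equations, everywhere. It is equivariant by uniqueness. It is smooth: with a rich exterior held fixed, $h_j$ is constant for large $j$, and $h_k$ results from finitely many steps of $h_{j-1}=g_j\cdot h_j-b_j$. Add $h_k$ to $V_k$. \hfill$\square$

\subsection{The integrable motions in $S^N(R)$}\label{sec:hier}

Let all $\theta_k=\theta$. We use the standard truncation of a formal solution of the stationary Lax equation (cf. \cite{DrS}). Put $z={\rm e}^{i\theta}$ and $e_\pm=e_0\mp ie_1$, so that $De_\pm=z^{\pm1}e_\pm$, and extend $\la\;,\,\ra$ bilinearly. The matrices $zD$ and $zD^{-1}$ are polynomial in $z$, and at $z=0$ they are projections onto $e_-$ and $e_+$. Since $\la g_ke_-,e_+\ra=1+\cos\vf_k\ne0$, the relations
\[
\psi_{k-1}\propto zDg_k\psi_k\;,\qquad \chi_k\propto g_k^{-1}zD^{-1}\chi_{k-1}\;,\qquad
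\la\psi_k,e_+\ra=\la\chi_k,e_-\ra=2
\]
define, order by order, power series in $z$ with $\psi_k(0)=e_-$ and $\chi_k(0)\propto g_k^{-1}e_+$. Their coefficients of $z^j$ are analytic equivariant functions of $q_{k-j},\dots,q_{k+j}$. The same holds for
\[
M_k=-\frac{\chi_k\wedge\psi_k}{2\la\chi_k,\psi_k\ra}\;,\qquad\mbox{which satisfies}\qquad g_k\cdot M_k=D^{-1}\cdot M_{k-1}\;.
\]
For $N=3$, $M_k^*=i*\!M_k$ is a second solution, $*$ being the Hodge star.

Let $\sigma$ be conjugation by the reflection $e_0\mapsto-e_0$. It fixes exactly $\kk$, and it takes $D$ to $D^{-1}$. Write $z^{-m}M_k=\sum_{j\ge-m}A_jz^j$, and let $A_0^\kk$ be the first component of $A_0$ in the decomposition $\g_\C=\kk_\C\oplus(e_-\wedge\C^{N+1})$. Set
\[
V_k=A_0^\kk+\sum_{j<0}\left(A_jz^j+\sigma A_j\,z^{-j}\right)\;,\qquad U_k=z^{-m}M_k-V_k\;.
\]
Complex conjugation of the coefficients followed by the reflection sends $e_\pm,\psi_k,\chi_k$ to their negatives. Hence $\sigma A_j=\bar A_j$, and $V_k$ is real for real $\theta$. This also holds for $M_k^*$, because $*$ anticommutes with $\sigma$.

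The expression $a_k$ of (\ref{zc}) is a Laurent polynomial with $a_k(1/z)=\sigma a_k(z)$. It also equals $D^{-1}\cdot U_{k-1}-g_k\cdot U_k$, which has no negative powers of $z$, because $U_{k-1}(0)\in e_-\wedge\C^{N+1}$. So $a_k$ is an element of $\kk$ independent of $z$. We have obtained an admissible family on all the spheres, with velocity
\begin{equation}\label{vel}
v_k=RF_k\sum_{j=0}^{m-1}\sin((m-j)\theta)\,\mu_k^{(j)}\;,\qquad
\mu_k=\sum_{j\ge0}\mu_k^{(j)}z^j=-2iM_ke_0\;.
\end{equation}
It has range $m$. We call it $X_m$, or $X_m^*$ if $M_k^*$ is used.

The equation for $q$ is local as well. Indeed $a_k\in e_+\wedge\C^{N+1}+g_ke_-\wedge\C^{N+1}$. If $y\in{\rm span}(e_1,\dots,e_N)$ is orthogonal to $e_1+g_ke_1$, then $y+i\la y,e_1\ra e_0$ is orthogonal to both $e_+$ and $g_ke_-$. Hence $\la a_ky,y'\ra=0$ for any two such vectors, and $a_k$ already has the form (\ref{dg}).

To first order in $q$ we have $\psi_k=e_-+2iQ^+$ and $\chi_k=e_++2iQ^-$, where $Q^+=\sum_{j\ge1}z^jq_{k+j}$ and $Q^-=\sum_{j\ge0}z^jq_{k-j}$. To this order, therefore,
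\begin{equation}\label{lin}
\begin{array}{lll}
X_m:& \mu_k=e_1+Q^+-Q^-\;,& 2q_{k,t}=q_{k+m}-q_{k-m}\;,\\[2pt]
X_m^*:& \mu_k=J(Q^++Q^-)\;,& 2q_{k,t}=J(q_{k+m}+q_{k-m})\;.
\end{array}
\end{equation}
For $N=2,3$ these motions give the AL flows. The first members are:

\medskip
\noindent i) $X_1$, with $v_k=R\sin\theta\,F_k(e_1-q_k)$. Substituting
\[
V_k=\sin\theta\,(e_1-q_k)\wedge e_0+(q_{k+1}+\cos\theta\,q_k)\wedge e_1+q_k\wedge q_{k+1}
\]
in (\ref{zc}) gives $a_k=(q_{k+1}-q_{k-1})\wedge(e_1+q_k)$. This is the vector modified Volterra lattice \cite{TUW,AP}
\[
2q_{k,t}=(1+|q_k|^2)(q_{k+1}-q_{k-1})\;.
\]
ii) $X_1^*$, with $v_k=R\sin\theta\,F_kJq_k$. This is the binormal motion of \cite{DS2}.

\section{The converse problem}

As in the symmetry approach \cite{Ya}, we identify a leading coefficient, subtract a known flow and lower the range. Here the conditions on the leading coefficient come from bending the curve at two points. We begin with the lowest range.

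\subsection{The motions of range one}

\st{Lemma 2} {\it Let $\Lambda$ have at least two elements. If a nonzero admissible family has range $1$, then all $\Delta_k$ are equal and the family is a combination of $X_1$ and, for $N=3$, $X_1^*$.}

\pf Write $v_k=RF_kf_k(q_k)$. {\it Property 2} reads
\[
\la f_k(q_k),e_1\ra=\la g_{k+1}f_{k+1}(q_{k+1}),e_1\ra\;.
\]
The variables are separated, so both sides are constant. Taking $q=0$ shows that the constant $A=A(\lambda)$ does not depend on $k$. Thus $f_k=A(e_1-q_k)+w_k$, with $w_k$ orthogonal to $e_1$ and $q_k$. For $N=2$ we get $w_k=0$, and for $N\ge4$ equivariance gives the same. For $N=3$, $w_k$ is a multiple of $Jq_k$. Modulo $\hh$,
\begin{align*}
V_k&=f_k\wedge e_0+\frac{Aq_{k+1}+w_{k+1}+\cos\theta_k\,(Aq_k-w_k)}{\sin\theta_k}\wedge e_1\;,\\
D_k^{-1}\cdot V_k&=g_{k+1}f_{k+1}\wedge e_0+\frac{\cos\theta_k\,(Aq_{k+1}+w_{k+1})+Aq_k-w_k}{\sin\theta_k}\wedge e_1\;.
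\end{align*}
By Lemma 1, the derivative of the first line in $q_{k+1}$ and that of the second in $q_k$ do not depend on $\lambda$. Hence neither do $A/\sin\theta_k$, $w_k/\sin\theta_k$ and $w_k/\sin\theta_{k-1}$.

For $\Delta\ne\Delta'$ the ratio $\sin\lambda\Delta/\sin\lambda\Delta'$ is strictly monotone, since $x\cot x$ decreases on $(0,\pi)$. So $A\not\equiv0$ forces equal edges, and subtracting a multiple of $X_1$ we may assume $A=0$. There remains the case $N=3$, where $w_k=\sin\theta_k\,C_k(|q_k|)Jq_k$. Here $C_k$ is independent of $\lambda$, and $C_k\equiv0$ unless $\Delta_{k-1}=\Delta_k$.

By (\ref{dg}), the part of $a_k$ which depends on $\lambda$ is $\cos\theta_k\,C_k\,(g_k\cdot J-J)$. For two spheres, with angles $\theta_k$ and $\tilde\theta_k$, admissibility gives numbers $\kappa_k$ such that
\[
(\cos\theta_k-\cos\tilde\theta_k)\,C_k\,(g_k\cdot J-J)=\kappa_k\,g_k\cdot J-\kappa_{k-1}J\;.
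\]
For $q_k\ne0$ the matrices $g_k\cdot J$ and $J$ are independent, so $\kappa_{k-1}=\kappa_k=(\cos\theta_k-\cos\tilde\theta_k)C_k(|q_k|)$. The last expression is thus independent of $k$ and $q$. Either all $C_k$ vanish, or all edges are equal and the motion is a multiple of $X_1^*$. \hfill$\square$

\subsection{The second variation}

Let $m\ge2$ and take $V_k,a_k$ from Lemma 1. By equivariance they extend to arbitrary frames, with $V_k$ a function of $g_{k-m+1},\dots,g_{k+m}$. For a given shape we place a framed curve on each sphere, and regard $F_k$, $G_k$ as functions of $\lambda\in\Lambda$.

Let $\K(i,j)$ be the space of $\g$-valued functions of $\lambda$ of the form $\sum_{k=i}^jF_k\cdot b_k$, with $b_k\in\kk$ {\bf independent of} $\lambda$. In any term $F_k$ may be replaced by $G_k$. With $\tau_k=F_k\cdot V_k$, equation (\ref{zc}) becomes
\begin{equation}\label{tau}
\tau_k-\tau_{k-1}=G_k\cdot a_k\;.
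\end{equation}

Fix $l'\le l<l'+m$ and normal vectors $u,u'$. Multiply $g_l$ on the right by $\exp(\ep\,e_1\wedge u)$, and $g_{l'}$ on the left by $\exp(\ep'e_1\wedge u')$. This is achieved by rotating the frames with $k\ge l$ by $\exp(\ep\eta)$ and those with $k<l'$ by $\exp(-\ep'\eta')$, where
\[
\eta=F_l\cdot(e_1\wedge u)\;,\qquad \eta'=G_{l'}\cdot(e_1\wedge u')\;.
\]
Let $\partial,\partial'$ be the derivatives in $\ep,\ep'$ at zero. Since $\tau_{l-m-1}$ does not depend on $\ep$, and $\tau_{l'+m}$ does not depend on $\ep'$, (\ref{tau}) gives $\sum_{j=l-m}^{l'+m}\partial\partial'(G_j\cdot a_j)=0$. All terms $G_j\cdot\partial\partial'a_j$, and the bracket arising at $j=l'$, lie in $\K$. What remains is
\begin{equation}\label{main}
\sum_{j=l-m}^{l'-1}[\eta',G_j\cdot\partial a_j]-\sum_{j=l+1}^{l'+m}[\eta,G_j\cdot\partial'a_j]\;\in\;\K(l-m,l'+m)\;.
\end{equation}

The outermost terms define the {\it leading coefficients}. By (\ref{zc}), both
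\[
\partial V_{l-m}=g_{l-m}^{-1}\cdot\partial a_{l-m}\qquad\mbox{and}\qquad -D_{l'+m-1}^{-1}\cdot\partial'V_{l'+m-1}=\partial'a_{l'+m}
\]
are elements of $\kk$ independent of $\lambda$. Modulo $\hh$ we write them as $e_1\wedge c_lu$ and $e_1\wedge c'_{l'}u'$. The matrices $c_l,c'_{l'}$ are smooth functions of finitely many $q_j$, and they depend linearly on the motion. By (\ref{vel}) and (\ref{lin}), at $q=0$,
\begin{equation}\label{c0}
c_l(X_m)=1/2\;,\qquad c_l(X_m^*)=J/2\;.
\end{equation}
If all $c_l,c'_l$ vanish, then $V_k$ modulo $\hh$ depends neither on $q_{k+m}$ nor on $q_{k-m+1}$. Since $v_k$ can be computed from either $V_k$ or $V_{k-1}$, the motion then has range $m-1$.

For $\alpha\in\R$, $\beta\in\hh$ and normal vectors $u,w$, put
\begin{align*}
B_j(\alpha,\beta)&=F_j\cdot(\alpha\sin\theta_j\,\Omega+\cos\theta_j\,\beta)\;,\\
Y_j(u,w)&=[F_j\cdot(e_1\wedge u),\,G_{j+2}\cdot(e_1\wedge w)]\;.
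\end{align*}
We have
\[
[De_1\wedge u',e_1\wedge w]=\la u',w\ra\sin\theta\,\Omega-\cos\theta\,u'\wedge w\;,
\]
and a component in $\hh$ attached to an edge may be assigned to either end of that edge. So for $l'=l-m+1$, with $c=c_l$ and $c'=c'_{l-m+1}$, (\ref{main}) reads
\begin{equation}\label{A}
B_{l-m}(\la u',cu\ra,-u'\wedge cu)+B_l(\la u,c'u'\ra,-c'u'\wedge u)\in\K(l-m,l+1)\;.
\end{equation}
For $l'=l-m+2$ it gives
\begin{equation}\label{B}
Y_{l-m}(c_lu,u')+Y_l(u,c'_{l-m+2}u')\in\K(l-m,l+2)+{\rm Im}\,B_{l-m+1}+{\rm Im}\,B_l\;.
\end{equation}

Finally, the terms $B_j$ can be transported along equal edges:
\begin{equation}\label{tr}
\Delta_{j-1}=\Delta_j\quad\Longrightarrow\quad B_j(\alpha,\beta)-B_{j-1}(\alpha,\beta)\in\K(j-1,j+1)\;.
\end{equation}
To see this, work in the frame $G_j$ and put $T=g_je_1$. By (\ref{dg}) the difference is $\alpha\sin\theta\,e_0\wedge(T-e_1)-\cos\theta\,\beta q_j\wedge(e_1+T)$. The space $\K(j-1,j+1)$ contains
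\[
(\cos\theta\,e_1+\sin\theta\,e_0)\wedge x'+(\cos\theta\,T-\sin\theta\,e_0)\wedge x
\]
for all $x'\perp e_0,e_1$ and $x\perp e_0,T$. The choice $x=x'=\beta q_j$ yields the second term. The choice $x=e_1-\cos\vf_j\,T$, $x'=T-\cos\vf_j\,e_1$ yields $(1+\cos\vf_j)\sin\theta\,e_0\wedge(T-e_1)$, and hence the first.

\subsection{Lowering the range}

Let $\F$ denote the matrices $\R\cdot1$ if $N\ne3$, and $\R\cdot1+\R J$ if $N=3$. The word {\it generic} will mean outside the zero set of a nonzero analytic function of finitely many $q_j$. In particular, a linear map depending analytically on $q$ which is injective for one $q$ is injective for generic $q$.

\st{Lemma 3} {\it Let the edges be equal and $m\ge2$. Suppose that for generic $q$:

\noindent (a) if matrices $c,c'$ satisfy (\ref{A}) for all $u,u'$, then $c\in\F$ and $c'=-c^T$;

\noindent (b) if $c'\in\F$ and $Y_l(u,c'u')\in\K(l-m,l+2)+{\rm Im}\,B_l$ for all $u,u'$, then $c'=0$.

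\noindent Then an admissible family of range $m$ is a combination of $X_m$ (and $X_m^*$) plus an admissible family of range $m-1$.}

\pf By (a) and continuity, every admissible family $X$ of range $m$ has $c_l\in\F$ and $c'_{l-m+1}=-c_l^T$ for all $q$. By (\ref{c0}), for generic $q$ we can write uniquely $c_l(X)=\kappa_lc_l(X_m)+\kappa_l^*c_l(X_m^*)$, the second term being absent if $N\ne3$.

Fix such a $q$, freeze $\kappa_l,\kappa_l^*$ at their values there, and apply (\ref{B}) to $X-\kappa_lX_m-\kappa_l^*X_m^*$. Its coefficient $c_l$ vanishes at $q$. By (\ref{tr}) and (b), so does $c'_{l-m+2}=-c_{l+1}^T$. Thus $(\kappa_{l+1},\kappa_{l+1}^*)=(\kappa_l,\kappa_l^*)$ generically.

For distant indices these functions depend on disjoint sets of variables, so they are constant. After subtracting the corresponding combination from $X$, all leading coefficients vanish. \hfill$\square$

\medskip
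\noindent We remark that (a) and (b) hold for $\Lambda$ as soon as they hold for a subset of $\Lambda$.

\section{The number of spheres}

In this Section the edges are equal and $\Lambda$ has $n$ elements, so that $\cos\theta$ takes $n$ distinct values. We shift the indices so that $l=m$, and we take $F_0=1$. The hypotheses of Theorem 2 i) and ii) persist when $m$ is lowered. By Lemmas 2 and 3, it is therefore enough to verify (a) and (b).

\subsection{The upper bound}

Put $p=m+2$. Moving components in $\hh$ to the right, we can write each element of $\K(0,p)$ as $\sum_{j=0}^pF_j\cdot(e_1\wedge y_j)+F_p\cdot\beta_0$, with $y_j$ normal and $\beta_0\in\hh$.

\st{Lemma 4} {\it Let $n\ge m/\rho_N+4$ and let $u$ be a unit normal vector. For generic $q$ the equation
\begin{equation}\label{inj}
\sum_{j=0}^pF_j\cdot(e_1\wedge y_j)+F_p\cdot\beta_0+B_0(\alpha,\beta)+Y_m(u,w)=0\qquad(\lambda\in\Lambda)
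\end{equation}
has only the zero solution $(y,\beta_0,\alpha,\beta,w)$.}

\pf Take the shape $\ep q$ and put $T_j=D^je_1$. Then
\[
F_j=\Big(1+2\ep\sum_{k=1}^jq_k\wedge T_k+O(\ep^2)\Big)D^j\;,
\]
\[
[q_k\wedge T_k,T_j\wedge y]=\cos((j-k)\theta)\,q_k\wedge y+\sin((j-k)\theta)\,\la q_k,y\ra\,\Omega\;.
\]
At $\ep=0$ we have $Y_m(u,w)=-\la u,w\ra\sin2\theta\,\Omega-\cos2\theta\,u\wedge w$. Multiply the unknowns $\beta_0,\alpha,\beta,w$ by $\ep$, and divide the components of (\ref{inj}) in $\R\Omega\oplus\hh$ by $\ep$. The system stays analytic in $\ep$, and at $\ep=0$ it becomes
\begin{gather}
\sum_j{\rm e}^{ij\theta}y_j=0\;,\label{s1}\\
2\sum_{1\le k\le j}\sin((j-k)\theta)\,\la q_k,y_j\ra+\alpha\sin\theta-\la u,w\ra\sin2\theta=0\;,\label{s2}\\
2\sum_{1\le k\le j}\cos((j-k)\theta)\,q_k\wedge y_j+\beta_0+\beta\cos\theta-u\wedge w\cos2\theta=0\;.\label{s3}
\end{gather}
It suffices to find one $q$ for which these equations force $y=0$; the other unknowns then vanish because $n\ge3$. We use generating functions, in the spirit of the symbolic method \cite{SW}.

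Let $E$ be the shift, $Z=E+E^{-1}$, $P(Z)=\prod_\theta(Z-2\cos\theta)$ and $P_\theta(Z)=P(Z)/(Z-2\cos\theta)$. Extend $y$ by zero. Equation (\ref{s1}) says that $y=P(Z)\omega$, where $\omega$ is supported on $n\le j\le p-n$. If $L:=m+3-2n\le0$, then $\omega=0$ and we are done. With $\omega^\theta=P_\theta(Z)\omega$, summation by parts gives
\[
\sum_{j\ge k}\sin((j-k)\theta)\,y_j=\sin\theta\,\omega_k^\theta\;,\qquad
2\sum_{j\ge k}\cos((j-k)\theta)\,y_j=y_k+\omega^\theta_{k-1}-\omega^\theta_{k+1}\;.
\]
Both sums vanish for $k\le0$ and for $k>p$, so below $k$ may run over $\mathbb Z$.

Divide (\ref{s2}) by $\sin\theta$. Then multiply it and (\ref{s3}) by $f(2\cos\theta)/P'(2\cos\theta)$, with $f$ a polynomial, and sum over $\theta$. By Lagrange interpolation, this summation annihilates polynomials in $\cos\theta$ of degree at most $n-2-\deg f$, and it turns $\omega^\theta$ into $f(Z)\omega$. Therefore
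\begin{align}
\sum_k\la q_k,(f(Z)\omega)_k\ra&=0\qquad(\deg f\le n-3)\;,\label{t1}\\
\sum_kq_k\wedge\big((E^{-1}-E)f(Z)\omega\big)_k&=0\qquad(\deg f\le n-4)\;.\label{t2}
\end{align}

Let $s=N-1$. For $s\ge2$ put $d_1=\lfloor(n-3)/2\rfloor$ and $d_2=\min(d_1,\lfloor(n-2)/s\rfloor)$. For $s=1$ put $d_1=d_2=n-2$. Choose disjoint sets $S_1,\dots,S_s\subset(1,\infty)$ of $d_1$ points each, and subsets $S_a'\subset S_a$ of $d_2$ points. Take the components of $q$ to be
\[
q_k^a=\sum_{x\in S_a}\gamma_xx^k\;,
\]
where $\gamma_x=1$ on $S_a'$ and $\gamma_x=\delta\ne0$ elsewhere. Let $\hat\omega^a(x)=\sum_j\omega_j^ax^j$. For $a\ne b$, (\ref{t2}) reads
\[
\sum_{x\in S_a}\gamma_x(x-x^{-1})f(x+x^{-1})\,\hat\omega^b(x)=\sum_{x\in S_b}\gamma_x(x-x^{-1})f(x+x^{-1})\,\hat\omega^a(x)\;.
\]
The $2d_1\le n-3$ numbers $x+x^{-1}$ are distinct, so $f$ takes arbitrary values at them. Hence $\hat\omega^a$ vanishes on every $S_b$ with $b\ne a$. These conditions define a space of sequences $\omega$ which does not depend on $\delta$.

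On this space, (\ref{t1}) with $\delta=0$ makes $\hat\omega^a$ vanish on $S_a'$ too, because $sd_2\le n-2$. The number of nonzero roots of $\hat\omega^a$ is then at least
\[
(s-1)d_1+d_2\ge\Big(\frac{s-1}2+\frac1s\Big)(n-4)-1=(\rho_N-2)(n-4)-1\ge m-2n+7>L\;.
\]
As $\hat\omega^a$ has only $L$ consecutive coefficients, $\omega=0$. So (\ref{t1}) is an injective system on this space for $\delta=0$, and hence for small $\delta\ne0$. \hfill$\square$

\medskip
\noindent By (\ref{tr}), Lemma 4 gives (b) at once. It also turns (\ref{A}) into
\[
c'=-c^T\;,\qquad u'\wedge cu=c^Tu'\wedge u\quad\mbox{for all }u,u'\;.
\]
For $N\ge4$, the exterior product with $u$ shows that $cu$ is parallel to $u$, so $c$ is a scalar. For $N=3$ the relation says that $c$ commutes with $J$, and for $N=2$ there is nothing to prove. This gives (a), and proves Theorem 2 i).

\subsection{Three spheres}

Let $n\ge3$ and $N\ge m+4$. For generic $q$ the vectors $q_1,\dots,q_{m+1}$ are independent. We will use the identity
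\begin{equation}\label{quad}
\la e_1,Dg_jDe_1\ra=(1+\cos\vf_j)\cos^2\theta-1\;.
\end{equation}

Let $\nu$ be a normal vector orthogonal to $q_1,\dots,q_m$, so that $G_1,\dots,G_{m+1}$ fix $\nu$. We claim that
\begin{equation}\label{claim}
B_0(\alpha,\beta)\in\K(0,m+1)\quad\Longrightarrow\quad\beta\nu=0\;.
\end{equation}
Apply the relation on the left to $\nu$. A normal vector $y$ satisfies $G_jy=G_{j-1}g_{j-1}y$, so normal components can be moved to the left, and we get
\[
\cos\theta\,\beta\nu+y+x_0e_1+\sum_{j=1}^{m+1}x_jG_je_1=0\;,
\]
where the normal vector $y$ and the numbers $x_j$ do not depend on $\lambda$.

Suppose that the last nonzero $x_j$ has $j\ge3$. Take the scalar product with a normal vector $f$ which is orthogonal to $q_1,\dots,q_{j-3}$ but not to $q_{j-2}$. By (\ref{quad}) the result is a quadratic polynomial in $\cos\theta$, with leading coefficient $x_j\la f,g_{j-2}e_1\ra(1+\cos\vf_{j-1})\ne0$. It cannot have three roots. So only $x_0,x_1,x_2$ survive, and applying $D^{-1}$ we find
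\[
\cos\theta\,(\beta\nu+x_0e_1+x_2g_1e_1)+\sin\theta\,(x_0-x_2)e_0+y+x_1e_1=0\;.
\]
Thus $x_0=x_2$ and $\beta\nu+x_0(e_1+g_1e_1)=0$. The component along $e_1$ gives $x_0=0$, and (\ref{claim}) follows.

By (\ref{tr}) and (\ref{claim}), equation (\ref{A}) implies
\[
(u'\wedge cu+c'u'\wedge u)\nu=0
\]
for all $u,u'$ and all $\nu$ as above. These $\nu$ form a space of dimension $N-1-m\ge3$. Given $u$, choose in it two orthonormal vectors orthogonal to $u$. Taking $u'=\nu$ equal to either of them gives $cu\in{\rm span}(u,\nu)$. Hence $cu$ is parallel to $u$, and $c$ is a scalar. By symmetry $c'$ is a scalar, and then the same equation gives $c'=-c$. This is (a).

For (b), take orthonormal normal vectors $u,u'$ orthogonal to $q_1,\dots,q_{m+1}$. On $\K(0,m+2)+{\rm Im}\,B_m$, the matrix element between $u$ and $u'$ is an affine function of $\cos\theta$. On the other hand
\[
Y_m(u,c'u')=-c'\la e_1,Dg_{m+1}De_1\ra\,u\wedge u'\;.
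\]
By (\ref{quad}), three values of $\cos\theta$ force $c'=0$. This proves Theorem 2 ii).

\subsection{Too few spheres}

Now put $s=\min(N-1,m)$ and $d=(s+1)(s+2)/2$. Consider nonzero vectors $q_1,\dots,q_m$, the first $s$ of which are independent. They span a space $W$ of dimension $s$, and the Gram-Schmidt process gives $W$ a basis which is equivariant under rotations. In this basis,
\[
\sum_{j=0}^mF_j\cdot(e_1\wedge y_j)+G_{m+1}\cdot(e_1\wedge y_{m+1}+\beta)=0\qquad(\lambda\in\Lambda)\;,
\]
with $y_j\in W$ and $\beta\in so(W)$, is a system of $nd$ linear equations in $ms+d-1$ unknowns. It has a nonzero solution if
\begin{equation}\label{count}
ms>(n-1)d+1\;.
\end{equation}

This inequality covers the cases of Theorem 2 iii). If $n\le m/\rho_N$ and $s=N-1$, then $ms\ge nd$. If $n\le m/\rho_N$ and $s=m<N-1$, then $n=1$ and $m\ge3$, because $\rho_N>N/2$ and $\rho_N\ge3$. For $n=2$ it is enough to take $m=5$, and (\ref{count}) holds for $s=1,\dots,5$.

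Near a point where the rank of the system is maximal, choose a smooth nonzero solution. Multiply it by a compactly supported cut-off function of the components of $q_1,\dots,q_m$ in the above basis. Define
\[
\tau_k=\sum_{j=0}^kF_j\cdot(e_1\wedge y_j)\quad(0\le k\le m)\;,\qquad\tau_k=0\quad\mbox{otherwise}\;,\qquad v_k=\tau_kr_k\;.
\]
Then (\ref{tau}) holds with $a_k\in\kk$ independent of $\lambda$, so the family is admissible. Only $r_1,\dots,r_m$ move, and the range is $m$. The motion is not zero: the first nonzero $y_j$ has $j\le m$, and it gives $v_{j+1}\ne0$.

The sum of all the shifts of this motion is shift-invariant and admissible. It is still nonzero, as one sees by taking $q_k=0$ outside $1\le k\le m$, and it vanishes near $q=0$. The motions of the hierarchy are analytic in $q$, so it is not one of them. This completes the proof of Theorem 2.

\medskip
\noindent We remark that for $N=2$ the proof of Lemma 4 needs only $L\le n-2$. Together with (\ref{count}), this shows that the least sufficient number of radii on $S^2$ is $\lceil(m+2)/3\rceil$ or the next integer. Its exact value for general $m$ and $N$ remains open.

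\section{Infinitely many spheres}

Let $\Lambda$ be infinite. For equal edges, Lemmas 2, 3 and 4 already give the classification stated in Theorem 1. It remains to exclude unequal edges and to prove commutativity.

\subsection{Edges of different lengths}

Suppose that the $\Delta_k$ are not all equal. By Lemma 2 and induction on $m$, it suffices to show that all $c_l,c'_l$ vanish when $m\ge2$.

The set $\Lambda$ is bounded, so it has an accumulation point. Hence the functions ${\rm e}^{i\lambda\ell}$, $\ell\in\R$, are linearly independent on it. Each argument below involves finitely many of them, so it can be carried out with finite matrices on a suitable finite subset of $\Lambda$. Let $\ell_j$ be the arc length from $r_0$ to $r_j$, and $T(\ell)=\exp(-\lambda\ell\,\Omega)e_1$.

\medskip
\noindent i) {\it If $\Delta_{l-m},\dots,\Delta_l$ are not all equal, then $c_l\equiv c'_{l-m+1}\equiv0$.}

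Take $l=m$ and $F_0=1$, and let $u,u'$ run over a basis. Then (\ref{A}) is a linear system for $c,c'$ and for the coordinates $y_j(u,u')$, $\beta_0(u,u')$ of its right-hand side. We show that it is injective for some $q$.

At $q=0$ it gives $\sum_jT(\ell_j)\wedge y_j=0$, so $y=0$. It also gives
\[
\la u',cu\ra\sin\theta_0+\la u,c'u'\ra\sin\theta_m=0\;.
\]
If $\Delta_0\ne\Delta_m$, then $c=c'=0$ and $\beta_0=0$, as required. If $\Delta_0=\Delta_m=\Delta$, we obtain $c'=-c^T$ and, from the component in $\hh$, $\beta_0=0$.

In the latter case there is an index $k$, $1\le k\le m$, such that one of $\ell_k\pm\Delta$ is not among $\ell_0,\dots,\ell_{m+1}$. Otherwise, repeated subtraction of $\Delta$ would show that $\ell_1,\dots,\ell_m$ are consecutive multiples of $\Delta$, and all the edges would be equal. Take $q_k=\ep e_2$ and all other $q_j=0$.

Suppose that there are solutions of norm one for a sequence $\ep\to0$. A subsequence converges to a solution at $q=0$, which has $y=0$, $\beta_0=0$ and $c'\ne0$. Choose $u,u'$ so that, in the limit, the second term of (\ref{A}) is $B_m(\alpha,\beta)$ with $\alpha\ne0$. Divide the component of (\ref{A}) in ${\rm span}(e_0,e_1)\wedge\R^{N-1}$ by $\ep$ and pass to the limit. With $\theta=\lambda\Delta$, we find that
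\begin{multline*}
2\,[e_2\wedge T(\ell_k),\,\alpha\sin\theta\,\Omega+\cos\theta\,\beta]\\
=T(\ell_k-\Delta)\wedge(\beta e_2+\alpha e_2)+T(\ell_k+\Delta)\wedge(\beta e_2-\alpha e_2)
\end{multline*}
has the form $\sum_{j=0}^{m+1}T(\ell_j)\wedge y_j$. But $\beta e_2\pm\alpha e_2\ne0$, since $\beta e_2\perp e_2$. This contradicts the choice of $k$, and proves i).

\medskip
\noindent ii) {\it If $\Delta_{l-m}=\dots=\Delta_l$, then $c'_{l-m+1}=-c_l^T$; and if in addition $c_{l+1}\equiv0$ or $c_{l-1}\equiv0$, then $c_l\equiv0$.}

The first statement is (a), which involves only these edges and was proved after Lemma 4. Suppose that $c_{l+1}\equiv0$. Then $c'_{l-m+2}\equiv0$, by i) or by the first statement. Now (\ref{B}) and (\ref{tr}) give
\[
Y_{l-m}(c_lu,u')\in\K(l-m,l+2)+{\rm Im}\,B_l\;.
\]
Fix $u'\ne0$, and regard this as a linear system for $w=c_lu$ and for the coordinates of the right-hand side. At $q=0$ its left-hand side is $-\la w,u'\ra\sin2\theta\,\Omega-\cos2\theta\,w\wedge u'$. The right-hand side involves only the $T(\ell_j)\wedge y_j$, $\sin\theta\,\Omega$, and $\hh$ with coefficients $1$ and $\cos\theta$. So the system is injective at $q=0$, hence generically, and $c_l\equiv0$.

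If $c_{l-1}\equiv0$, the same argument, applied to the other term of (\ref{B}) with $l-1$ in place of $l$, gives $c'_{l-m+1}\equiv0$. This proves ii).

\medskip
\noindent By i) some $c_l$ vanishes identically. By i) and ii) the vanishing spreads to all $c_l$ and $c'_l$. Hence the only admissible family is zero.

\subsection{Commutativity of the flows}

Each motion of the hierarchy has the form $F_{k,t}=F_kV_k$, $q_{k,t}=K_k$, where $V_k$ and $K_k$ are local and equivariant and $K_k$ does not depend on $\lambda$. The commutator of two of them has the same form, so it is admissible on all the spheres. By the classification just proved, it is a finite combination of the $X_j$ and $X_j^*$.

Its equation for $q$ has no linear term, because the linear operators in (\ref{lin}) commute. On the other hand, (\ref{lin}) shows that a nonzero combination has a linear term which couples different sites, and a common rotation of the $q_k$ cannot remove such a term. So the commutator is zero, and the proof of Theorem 1 is complete.

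\end{document}
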